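\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{The critical exponent in the $L^p$-theory of Schr\"odinger systems}
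\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $\dv(Q\nabla u)+Vu$ on $L^p(\R^d;\C^m)$, where $V$ is a dissipative matrix potential and $Q$ is only measurable, locally bounded and locally elliptic. We prove that, on the intersection of the domains of its two summands, it generates a contraction semigroup for all $p\in(1,\infty)$ if $(Q^{1/2}\nabla V)(-V)^{-\alpha}$ is bounded for some $\alpha\in[0,\frac32)$. Kunze, Lorenzi, Maichine and Rhandi obtained this for $\alpha<\frac12$ and Lipschitz, uniformly elliptic $Q$. Our range is optimal: at $\alpha=\frac32$ the size $\gamma$ of the bound matters. For Hermitian potentials we prove the sharp condition $\gamma^2(p-1)<4$. For general dissipative potentials we determine the threshold up to an absolute factor, independent of $p$, $d$ and $m$. For $p=1$ and uniformly elliptic $Q$, the exact range is $\alpha\le\frac32$, with no restriction on $\gamma$.
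\end{abstract}
\maketitle

\section{Introduction}

Parabolic systems coupled through an unbounded potential arise in Born--Oppenheimer theory, in complex analysis and in stochastic games; see the references in \cite{KLMR}. The basic model is the operator
\[
\cL u=\dv(Q\nabla u)+Vu,\qquad u:\R^d\to\C^m,
\]
where the diffusion acts on each component and the matrices $V(x)$ are dissipative. An associated semigroup on $L^p$ exists under weak assumptions \cite{KMR}. It is harder to decide whether the domain of its generator is the intersection of the domains of the diffusion and the potential.

For a single equation with a real potential, the natural gradient condition is well understood. It reads $|Q^{1/2}\nabla V|\le\gamma|V|^{3/2}$ with $\gamma^2(p-1)<4$; see \cite{EG,Dav,Ok,MPRS}. Complex scalar potentials are treated in $L^2$ in \cite{AH,KRRS,GS}. Separation criteria for matrix potentials in the tradition of \cite{EG} can be found in \cite{Bo,ME,GK}.

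For general dissipative matrices, Kunze, Lorenzi, Maichine and Rhandi \cite[Theorem 3.2 and Corollary 3.3]{KLMR} identified the domain for $1<p<\infty$ by a noncommutative Dore--Venni theorem. They assume that $Q$ is Lipschitz continuous and uniformly elliptic and that $(\partial_jV)(-V)^{-\alpha}$ is bounded for some $\alpha<\frac12$. Later articles allow faster growth, and also unbounded diffusion, by controlling the potential through a scalar function \cite{MR,ALMR1,ALMR2}. Angiuli, Lorenzi and Mangino \cite{ALM}, who also admit coupling of second order, reach $\alpha<1$ for sectorial potentials whose second derivatives satisfy the same bound. Another line of work uses reverse H\"older conditions, together with comparable eigenvalues \cite{ALLR,ALLOR} or a dominant diagonal \cite{ALL}. It covers singular potentials, which we do not consider.

In this article we find the exact range of $\alpha$ in the theorem of \cite{KLMR}, and we remove all regularity and global bounds on $Q$. For $1<p<\infty$ the theorem holds for every $\alpha<\frac32$ (Corollary \ref{c.sub}). This follows from our main result, Theorem \ref{t.main}, which treats the critical exponent. If $(Q^{1/2}\nabla V)(-V)^{-3/2}$ is bounded by $\gamma$, then it suffices that
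\begin{align*}
\gamma^2(p-1)&<4 &&\text{for Hermitian $V$},\\
\gamma^2(p-1)&<c_0\,\frac{\sqrt{p-1}}{p} &&\text{for arbitrary dissipative $V$},
\end{align*}
where $c_0>0$ is an absolute constant. For every $p$ and $d$, the first condition is sharp and the second is sharp up to the value of $c_0$, which we do not determine. Thus Hermitian systems have exactly the scalar threshold, although their eigenvalues need not be comparable and their eigenvectors may rotate. (For Hermitian $V$ and $p=2$ the classical integration by parts of \cite{EG} applies, and we claim no novelty in that case.) For uniformly elliptic $Q$ we also identify the domain in $L^1$, which was left open in \cite{KLMR}. There every $\alpha\le\frac32$ and every $\gamma$ are allowed, but no $\alpha>\frac32$ is (Theorem \ref{t.L1} and Example \ref{ex.L1}).

The proof uses nonlinear test functions. We measure the size of $W=-V$ by the positive definite solution $R$ of $R^5=W^*RW$, whose derivative can be bounded independently of $m$. We then estimate $Wu$ by induction over the eigenvalues of $R$. Each step is reduced to a scalar differential inequality, and the errors caused by the coupling are controlled by the previous step. To exploit the skew-Hermitian part of $W$, we tilt the test function. For scalar potentials in $L^2$ this last idea is due to Almog and Helffer \cite{AH}.

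Section \ref{s.hyp} contains the hypotheses, the examples and the matrix estimates. The generation theorems are proved in Section \ref{s.gen}, and Section \ref{s.further} records some consequences.

\subsection*{Notation}
The Euclidean norm and inner product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and $(\xi|\eta)=\Re\langle\xi,\eta\rangle$. The operator norm of a matrix is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$-norm. A matrix $W$ is accretive if $(W\xi|\xi)\ge0$ for all $\xi$. Fractional powers are principal powers. The letters $C$ and $c$ denote positive \emph{absolute} constants, while $M$ may depend on the parameters at hand. All three may change from line to line.

\section{Hypotheses, examples and preliminaries}\label{s.hyp}

The following assumptions are in force in the whole article.

\begin{hyp}\label{hyp}
\begin{enumerate}[(a)]
\item The function $Q:\R^d\to\R^{d\times d}$ is measurable, its values are symmetric and positive definite, and $Q$ and $Q^{-1}$ are locally bounded. We write $D=(D_1,\dots,D_d)=Q^{1/2}\nabla$.
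\item The function $W=-V:\R^d\to\C^{m\times m}$ is locally Lipschitz continuous and its values are invertible. For some $\omega\in[0,\frac\pi2]$, all numbers $\langle W(x)\xi,\xi\rangle$ lie in the sector $\{|\arg z|\le\omega\}\cup\{0\}$.
\end{enumerate}
\end{hyp}

Thus $\omega=0$ is the Hermitian case, while $\omega=\frac\pi2$ only says that $W$ is accretive. We call $Q$ \emph{uniformly elliptic} if $Q$ and $Q^{-1}$ are bounded. For $\alpha\ge0$ we put
\[
\gamma_\alpha=\esssup_{\R^d}\Big(\sum_{l=1}^d\|(D_lW)W^{-\alpha}\|^2\Big)^{1/2},\qquad \gamma=\gamma_{3/2}.
\]

Let $\mathcal V\subset H^1_{\rm loc}$ be the closure of $C_c^\infty$ for the norm $(\|u\|_2^2+\|Du\|_2^2)^{1/2}$. The Dirichlet form $\|Du\|_2^2$ on $\mathcal V$ defines consistent, positive, strongly continuous contraction semigroups on $L^p(\R^d)$, $1\le p<\infty$. By positivity, they are also contractive when acting componentwise on $L^p(\R^d;\C^m)$. We denote the generator on this space by $A_p$. We let $V_p$ be multiplication by $V$ on its maximal domain, and set
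\[
L_p=A_p+V_p,\qquad \dom(L_p)=\dom(A_p)\cap\dom(V_p).
\]

\begin{rem}\label{r.closed}
If $Q$ is Lipschitz continuous and uniformly elliptic and $1<p<\infty$, then $\dom(A_p)=W^{2,p}(\R^d;\C^m)$, and $\gamma_\alpha<\infty$ is the gradient condition of \cite{KLMR}.

Since $A_p$ and $V_p$ generate contraction semigroups, $L_p$ is always dissipative \cite[Proposition II.3.23]{EN}. In particular, adding a scalar constant $\lambda\geq 0$ to $W$ does not affect whether $L_p$ generates a contraction semigroup. If $L_p$ is closed, the closed graph theorem gives
\begin{equation}\label{e.sep}
\|Wu\|_p\le M(\|L_pu\|_p+\|u\|_p),\qquad u\in\dom(L_p).
\end{equation}
\end{rem}

\begin{example}
Let $Q=I$ and $s(x)=\exp(\exp|x|^2)$. Let $O$ be a Lipschitz function whose values are unitary $2\times2$ matrices, and put $W=O\operatorname{diag}(is,s^{5/4})O^*$. Then $\|\partial_jW\|\le Ms^{4/3}$ and $\|W^{-4/3}\|=s^{-4/3}$, so $\gamma_{4/3}<\infty$. This potential is not sectorial and its eigenvalues are not comparable.
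\end{example}

The next two examples show the limits of any positive result. The first adapts the classical inverse square example; compare \cite{Dav,MPRS}.

\begin{example}\label{ex.crit}
Let $1<p<\infty$, $x_j=(3j,0,\dots,0)$ and
\[
y(x)=\min\Big\{1,\ \inf_{j\ge2}\max\{|x-x_j|,1/j\}\Big\}.
\]
Given $\nu>0$ and $t\in\R$, put
\[
s=\nu-\frac dp+it,\qquad \lambda=s(s+d-\nu),\qquad Q=y^{2-\nu}I,\qquad W=\lambda y^{-\nu}I.
\]
If $\lambda\ne0$ and $\Re\lambda\ge0$, then Hypotheses \ref{hyp} hold and $\gamma=\nu|\lambda|^{-1/2}$. Write $\rho=|x-x_j|$ and fix a unit vector $\xi$. The function $\rho^s\xi$ is annihilated by $\cL$ on $\{1/j<\rho<1\}$. For $0\neq\zeta\in C_c^\infty(-1,0)$, the functions $u_j=\rho^s\zeta(\log\rho/\log j)\xi$ therefore satisfy $|\cL u_j|\le M\rho^{-d/p}/\log j$ on this annulus. Hence $\|L_pu_j\|_p$ and $\|u_j\|_p$ are bounded, whereas $\|Wu_j\|_p^p$ is a positive multiple of $\log j$. So \eqref{e.sep} fails and $L_p$ is not closed. Three choices are of interest.
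\begin{enumerate}[(a)]
\item For $\nu=2d/p$ and $t=0$, we get $\omega=0$ and $\gamma^2(p-1)=4$.
\item For $\nu=2d/p$ and $t=d\sqrt{p-1}/p$, the number $\lambda$ is purely imaginary and $\gamma^2(p-1)=4\sqrt{p-1}/p$.
\item For $d=1$, $\nu=2$ and $t=0$, we get $Q=1$ and $\lambda>0$. After replacing $W$ by $1+W$, we have $W\ge1$ and $\gamma_\alpha<\infty$ for all $\alpha\ge\frac32$.
\end{enumerate}
In (a) and (b) we have $Q=I$ if $p=d$; otherwise $Q$ is not uniformly elliptic.
\end{example}

\begin{example}\label{ex.L1}
Let $\alpha>\frac32$, $d=1$, $Q=1$ and $s(x)=(1+x^2)^{1/2}$. Choose a real function $\varphi$ with $\varphi'=s^{\alpha-1}$ and set
\[
W=I+s\begin{pmatrix}0&-e^{-i\varphi}\\ e^{i\varphi}&0\end{pmatrix},\qquad
u_n=\zeta(\cdot-n)\begin{pmatrix}1\\-s^{3-2\alpha}e^{i\varphi}\end{pmatrix},
\]
where $0\ne\zeta\in C_c^\infty(\R)$. The matrix $W$ is accretive and normal, with eigenvalues $1\pm is$, and $\|W'\|\le2s^\alpha$. Thus $\gamma_\alpha\le2$. The first component of $\cL u_n$ is $O(1+n^{4-2\alpha})$. In the second, the terms of order $n$ cancel and leave $O(n^{2-\alpha})$. So $\|L_pu_n\|_p+\|u_n\|_p=o(n)$, while $\|Wu_n\|_p$ is of order $n$. Hence $L_p$ is not closed for any $p\in[1,\infty)$.
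\end{example}

Examples \ref{ex.crit}(c) and \ref{ex.L1} carry over to every $d$ by adding variables on which $W$ does not depend. Real examples are obtained by identifying $\C$ with $\R^2$.

We turn to the matrix estimates. We use von Neumann's inequality in the following form \cite[Section 7.1]{Ha}: if $W$ is accretive and invertible and $F$ is holomorphic on $\C\setminus(-\infty,0]$, then
\begin{equation}\label{e.vN}
\|F(W)\|\le\sup_{\Re z>0}|F(z)|.
\end{equation}
The existence argument in the next lemma is standard \cite{Th,Bu,DPD}. Estimate \eqref{e.kato} is modelled on Kato's comparison of the fractional powers of an accretive operator and of its adjoint \cite{Ka}.

\begin{lem}\label{l.R}
For each invertible matrix $W$ there is a unique positive definite $R$ with
\[
R^5=W^*RW,
\]
and $R$ depends smoothly on $W$. The matrix $U=R^{1/2}WR^{-5/2}$ is unitary. If $W$ is accretive, then $U_s=R^sUR^{-s}$ satisfies
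\begin{equation}\label{e.kato}
\|U_s\|\le\tan\Big(\frac\pi4+\frac{\pi|s|}6\Big),\qquad -\tfrac32<s<\tfrac32.
\end{equation}
In this case $\|U_{\pm1/2}\|\le\sqrt3$, and
\begin{equation}\label{e.WR}
W=U_{-1/2}R^2,\qquad RW=U_{1/2}R^3,\qquad \|W^{3/2}R^{-3}\|\le C.
\end{equation}
\end{lem}

\begin{proof}
The positive definite matrices are complete for Thompson's metric, in which the distance of $R$ and $S$ is the least $t\ge0$ with $e^{-t}R\le S\le e^tR$. Since the fifth root is operator monotone, $R\mapsto(W^*RW)^{1/5}$ is a contraction with constant $\frac15$. Let $R$ be its fixed point, and let $\mathcal D$ be the derivative of the fifth root at $R^5$. This linear map preserves the order and sends $R^j$ to $\frac15R^{j-4}$. For Hermitian $Y$ we therefore have
\begin{equation}\label{e.order}
\pm Y\le R^j\quad\Longrightarrow\quad\pm\mathcal DY\le\tfrac15R^{j-4}.
\end{equation}
Taking $j=5$, we see that $Y\mapsto\mathcal D(W^*YW)$ has spectral radius at most $\frac15$. Smoothness follows from the implicit function theorem. The equation for $R$ says that $U^*U=I$.

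Let $W$ be accretive. Then $R^{-3/2}UR^{3/2}=R^{-1}WR^{-1}$ and its inverse $R^{-3/2}U^*R^{3/2}$ are accretive. Fix $\rho\in(0,1)$ and $\tilde U\in\{U,U^*\}$. On the strip $0\le\Re z\le\frac32$ put
\[
Z=\rho R^{-z}\tilde UR^z,\qquad t=\tan\frac{\pi z}6,\qquad F=(Z-t)(1+tZ)^{-1}.
\]
Since $|t|\le1$ and $1+tZ=R^{-z}(1+\rho t\tilde U)R^z$, the function $F$ is bounded and holomorphic. Moreover,
\[
|(1+tZ)\xi|^2-|(Z-t)\xi|^2=(1-|t|^2)(|\xi|^2-|Z\xi|^2)+4(\Re t)(Z\xi|\xi).
\]
On $\Re z=0$ we have $\Re t=0$ and $\|Z\|\le1$. On $\Re z=\frac32$ we have $|t|=1$, $\Re t>0$, and $Z$ is accretive. Hence $\|F\|\le1$ on both lines, and so on the strip. For real $z\in[0,\frac32)$ this gives $|Z\xi|-t|\xi|\le|\xi|+t|Z\xi|$, that is, $\|Z\|\le(1+t)/(1-t)$. Letting $\rho\to1$, and taking adjoints in the case $\tilde U=U^*$, we obtain \eqref{e.kato}.

The identities in \eqref{e.WR} are immediate. By \eqref{e.vN}, $\|W^{is}\|\le e^{\pi|s|/2}$ for real $s$. The three lines theorem, applied to $e^{z^2}W^zR^{-2z}$ on $0\le\Re z\le1$, now gives $\|W^{1/2}R^{-1}\|\le C$. Finally, $W^{3/2}R^{-3}=W^{1/2}R^{-1}U_{1/2}$.
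\end{proof}

From now on $R=R(x)$ is the matrix associated with $W(x)$, and $X=R^5$. If $\omega=0$, then $R=W^{1/2}$. The eigenvalues $0<r_1\le\dots\le r_m$ of $R$ are locally Lipschitz functions, and $r$ stands for one of them. A dot denotes one of the derivatives $D_l$, at a point where $W$ and $r$ are differentiable. We write
\[
\beta=\beta_l=\|\dot WW^{-3/2}\|,\qquad\text{so that}\quad\sum_l\beta_l^2\le\gamma^2\quad\text{a.e.}
\]

\begin{lem}\label{l.der}
We have
\[
\dot W=Y_0R^3,\qquad\dot R=RY_1R,\qquad\dot X=R^3Y_2R^3,\qquad\text{with }\|Y_i\|\le C\beta.
\]
Moreover $|\dot r|\le C\beta r^2$, and $|\dot r|\le\frac12\beta r^2$ if $\omega=0$.
\end{lem}

\begin{proof}
The bound on $Y_0$ follows from \eqref{e.WR}. Differentiating $X=W^*RW$ gives
\[
Y_2=U_{1/2}^*Y_1U_{1/2}+Y_0^*U_{1/2}+U_{1/2}^*Y_0,
\]
so $\|Y_2\|\le3\|Y_1\|+C\beta$. On the other hand $\dot R=\mathcal D\dot X$, so \eqref{e.order} with $j=6$ gives $\|Y_1\|\le\frac15\|Y_2\|$. As $\frac35<1$, both bounds follow.

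Approach the given point along the direction of differentiation, and choose unit eigenvectors $\xi_n$ of $R$ for $r$ which converge to some $\xi$. With $R_n$ and $r^{(n)}$ denoting the values at the approximating points, we have $\langle(R_n-R)\xi_n,\xi\rangle=(r^{(n)}-r)\langle\xi_n,\xi\rangle$. Hence $\dot r=\langle\dot R\xi,\xi\rangle=r^2\langle Y_1\xi,\xi\rangle$. If $\omega=0$, the same argument for $W=R^2$ gives $|2r\dot r|=|\langle\dot W\xi,\xi\rangle|\le\beta r^3$.
\end{proof}

To remove the small eigenvalues we use $\Theta_\tau=X(\tau^5+X)^{-1}$, where $\tau=\delta r$ and $\delta\in(0,1]$ is constant. Differentiating $\Theta_\tau=1-\tau^5(\tau^5+X)^{-1}$, we find
\begin{equation}\label{e.Theta}
\Theta_\tau^{-1/2}\dot\Theta_\tau\Theta_\tau^{-1/2}=\tau\, GY_2G-5\frac{\dot r}r(1-\Theta_\tau),
\end{equation}
where $G=(R/\tau)^{1/2}(1+(R/\tau)^5)^{-1/2}$ has norm at most $1$. In particular, $\|\dot\Theta_\tau\|\le C\beta r$.

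The tilt of the test function requires an approximate right inverse of $W$. We cannot use $W^{-1}$ itself, since its derivative is not controlled in terms of $r$.

\begin{lem}\label{l.K}
There is a locally Lipschitz matrix function $K$ such that
\[
\|K\|\le C,\qquad\|\dot K\|\le C\beta r,\qquad\|WK-r^2\Theta_r\|\le\tfrac14r^2.
\]
\end{lem}

\begin{proof}
For $\sigma\in(0,1)$, consider the map $\cS Z=XZ+\sigma^5Z(r^5+X)$ on matrices. It commutes with left and right multiplication by powers of $R$, and
\[
\cS^{-1}Z=\int_0^\infty e^{-t(\sigma r)^5}e^{-tX}Ze^{-t\sigma^5X}\,dt.
\]
Thus $\|\cS^{-1}\|\le(\sigma r)^{-5}$. We claim that for real $i,j\ge\frac12$ with $i+j\le5$,
\begin{equation}\label{e.S}
\|\cS^{-1}(R^iZR^j)\|\le C\sigma^{i-5}r^{i+j-5}\|Z\|.
\end{equation}
Indeed, put $F_i(s)=s^{i/5}e^{-s}$. Since $t^{1-(i+j)/5}e^{-t(\sigma r)^5}\le(\sigma r)^{i+j-5}$, we have
\[
|\langle\cS^{-1}(R^iZR^j)\xi,\eta\rangle|\le\sigma^{i-5}r^{i+j-5}\|Z\|\int_0^\infty|F_j(t\sigma^5X)\xi|\,|F_i(tX)\eta|\,\frac{dt}t.
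\]
By the spectral theorem, $\int_0^\infty|F_i(tX)\eta|^2\,dt/t\le C|\eta|^2$. So \eqref{e.S} follows from the Cauchy--Schwarz inequality.

Let $T=W^*R=XW^{-1}=R^{5/2}U^*R^{1/2}$, and define
\[
K_0=r^2\cS^{-1}T,\qquad K=K_0\Theta_r.
\]
These are smooth functions of $(W,r)$. Multiply $\cS K_0=r^2XW^{-1}$ by $WX^{-1}$ on the left and by $\Theta_r$ on the right. This gives
\[
WK-r^2\Theta_r=-\sigma^5U_{-1/2}R^{-3}K_0R^5.
\]
As $R^{-3}TR^5=R^{1/2}U_1^*R^{9/2}$, estimates \eqref{e.S} and \eqref{e.kato} bound the right-hand side by $C\sigma^{1/2}r^2$. We fix $\sigma$, an absolute constant, so that this is at most $r^2/4$.

We also have $R^3TR^{-1}=R^{9/2}U_{-1}^*R^{1/2}$ and $R^{-1}TR^3=R^{3/2}U^*R^{7/2}$. Hence \eqref{e.S} yields
\[
\|K_0\|\le C,\qquad\|R^3K_0R^{-1}\|+\|R^{-1}K_0R^3\|\le Cr^2.
\]
Differentiating the equation for $K_0$, we get
\[
\dot K_0=2\frac{\dot r}rK_0-5\sigma^5r^4\dot r\,\cS^{-1}K_0+\cS^{-1}\big(r^2\dot T-\dot XK_0-\sigma^5K_0\dot X\big).
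\]
The first two terms are bounded by $C\beta r$. So is the last, by \eqref{e.S} with $i+j=4$, because
\begin{gather*}
\dot T=R^3(Y_0^*+U_{1/2}^*Y_1)R,\qquad \dot XK_0=R^3Y_2(R^3K_0R^{-1})R,\\
K_0\dot X=R(R^{-1}K_0R^3)Y_2R^3.
\end{gather*}
Together with \eqref{e.Theta}, this gives the bound on $\dot K$.
\end{proof}

\section{The generation results}\label{s.gen}

Assume that $\gamma<\infty$. We first work on a ball $B$. Let $f\in L^\infty(B;\C^m)$, and let $u\in H^1_0(B;\C^m)$ be a bounded weak solution of $-\cL u=f$. Our aim is the estimate
\begin{equation}\label{e.apriori}
\|Wu\|_p\le M\|f\|_p,
\end{equation}
with $M$ independent of $B$, $u$ and $f$. Using the functional calculus of $R$, set
\[
N_0=0,\qquad N_k=|\min(R,r_k)^2u|,\quad 1\le k\le m.
\]
Then $|Wu|\le\sqrt3N_m$ by \eqref{e.WR}. Fix $k$ and $\delta\in(0,1]$, and put
\[
r=r_k,\qquad\tau=\delta r,\qquad\chi=\Theta_\tau^{1/2},\qquad w=\chi u,\qquad v=|w|.
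\]
Let $P(x)$ be the spectral projection of $R(x)$ for the open interval $(0,r(x))$. It is measurable and will never be differentiated. On $\{v>0\}$ we define
\[
e=\frac wv,\qquad a=\frac{Dv}v,\qquad\ell=|Pe|.
\]
Integrals involving these quantities are taken over $\{v>0\}$.

We have $|R^2Pu|\le N_{k-1}$ and $\chi\le\min\{1,(R/\tau)^{5/2}\}\le(R/\tau)^2$. Moreover $\chi\ge2^{-1/2}$ on the kernel of $P$. Therefore
\begin{equation}\label{e.N}
\ell r^2v\le\delta^{-2}N_{k-1},\qquad N_k\le N_{k-1}+\sqrt2\,r^2v.
\end{equation}
By induction on $k$, \eqref{e.apriori} follows once we show that, for a suitable $\delta$,
\begin{equation}\label{e.step}
\|r^2v\|_p\le M(\|f\|_p+\|N_{k-1}\|_p).
\end{equation}

The key to this is a scalar differential inequality for $v$. Call $g\in H^1(B)$ \emph{admissible} if, for some constant $M$, we have $0\le g\le Mv$, and on $\{v>0\}$ we have $g>0$ and $|Dg|\le Mg(1+|a|)$. We write $b=Dg/g$.

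\begin{lem}\label{l.key}
There are absolute constants $\eps_0,c_1,C_1>0$, and a constant $\Lambda$ depending only on $m$ and $\gamma$, with the following property. If $0<\delta\le\eps_0/\sqrt m$, $0\le\eps\le\eps_0$ and $g$ is admissible, then
\[
\int gvJ\,dx\le2\int g|f|\,dx,
\]
where
\[
J=a\cdot b+\vartheta r^2-C_1\eps^2\big(|a|^2+|b|^2+\gamma^2r^2\big)-\Lambda(\delta+\ell)\,r\,(r+|a|+|b|)
\]
and $\vartheta=c_1(\eps+\cos^2\omega)$. If $\omega=0$ and $\eps=0$, one may take $\vartheta=1$.
\end{lem}

\begin{proof}
With $K$ from Lemma \ref{l.K}, set
\[
\kappa=(Ke|e)e-Ke,\qquad\psi=e+\eps\kappa,\qquad\Psi=g\psi,
\]
and $\Psi=0$ on $\{v=0\}$. Then $(\kappa|e)=0$ and $|\kappa|\le C$, and $|\psi|\le2$ if $\eps_0$ is small.

To see that $\Psi\in H^1_0$, take a smooth $\zeta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. The functions $\zeta(nv)\Psi$ belong to $H_0^1$, and their gradients are dominated by $M(|Dg|+|Dw|+g)$. So they converge to $\Psi$ in $H^1_0$, and $D\Psi=0$ a.e.\ on $\{v=0\}$.

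We test the equation with $\chi\Psi$. With $E=E_l=\dot\chi\chi^{-1}$, we have $\chi\dot u=\dot w-Ew$ and $D_l(\chi\Psi)=\chi(\dot\Psi+E^*\Psi)$. Hence
\begin{equation}\label{e.test}
\int gv\Big(\sum_{l=1}^dI_l+I_0\Big)dx=\int(\chi f|\Psi)\,dx\le2\int g|f|\,dx,
\end{equation}
where, with $z=\dot e$,
\[
I_l=\big(a_le+z-Ee\,\big|\,b_l\psi+z+\eps\dot\kappa+E^*\psi\big),\qquad I_0=(\chi W\chi^{-1}e|\psi).
\]

\emph{Step 1: the matrix $E$.} We have $\dot\chi\chi+\chi\dot\chi=\dot\Theta_\tau$. In an orthonormal eigenbasis of $R$, with $\chi=\operatorname{diag}(\chi_i)$, the entries of $E$ are thus those of \eqref{e.Theta} multiplied by $\chi_i/(\chi_i+\chi_j)$. This multiplication does not increase the Hilbert--Schmidt norm, so
\[
\Big\|E+\frac{5\dot r}{2r}(1-\Theta_\tau)\Big\|\le C\sqrt m\,\beta\delta r.
\]
Since $|(1-\Theta_\tau)e|\le\ell+\delta^5$, we obtain
\begin{equation}\label{e.E}
\|E\|\le C\beta r,\qquad\mu:=|Ee|+|E^*e|\le C\sqrt m\,\beta r(\delta+\ell).
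\end{equation}

\emph{Step 2: the gradient terms.} Differentiating $|e|=1$ and $(e|\kappa)=0$ gives $(e|z)=0$ and $(e|\dot\kappa)=-(z|\kappa)$. Therefore
\begin{align*}
I_l={}&a_lb_l+|z|^2+\eps(b_l-a_l)(z|\kappa)+\eps(z|\dot\kappa)\\
&+a_l(Ee|\psi)+(z|E^*e)+\eps(Ez|\kappa)-(Ee\,|\,b_l\psi+z+\eps\dot\kappa+E^*\psi).
\end{align*}
By Lemma \ref{l.K}, $|\dot\kappa|\le C(|z|+\beta r)$. With $S=|a_l|+|b_l|+\beta r$, we get
\[
I_l\ge a_lb_l+(1-C\eps)|z|^2-C(\eps S+\mu)|z|-C\mu S.
\]
For small $\eps_0$, Young's inequality and $\mu\le CS$ give $I_l\ge a_lb_l-C\eps^2S^2-C\mu S$. Summing over $l$ and using \eqref{e.E}, we find
\begin{equation}\label{e.grad}
\begin{split}
\sum_{l=1}^dI_l\ge{}& a\cdot b-C\eps^2(|a|^2+|b|^2+\gamma^2r^2)\\
&-C\sqrt m\,\gamma(\delta+\ell)r(|a|+|b|+\gamma r).
\end{split}
\end{equation}

\emph{Step 3: the potential term.} The real bilinear form $H(\xi,\eta)=\frac12(W\xi|\eta)+\frac12(\xi|W\eta)$ is symmetric and nonnegative. Write $H[\xi]=H(\xi,\xi)$. The Cauchy--Schwarz inequality for $H$ gives, for every vector $\eta$,
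\begin{equation}\label{e.flip}
\big|(We|\eta)+(e|W\eta)\big|\le2H[e]^{1/2}\big(|\eta|\,|W\eta|\big)^{1/2}.
\end{equation}
We decompose
\[
\chi W\chi^{-1}=W-(1-\chi)W+\chi W(\chi^{-1}-1).
\]
The last matrix equals $\chi R^{-1/2}U\big((\tau^5+X)^{1/2}-X^{1/2}\big)$, so its norm is at most $\tau^{-1/2}\tau^{5/2}=\tau^2$. For the middle term, let $\eta=(1-\chi)\psi$. Since $1-\chi\le1-\Theta_\tau\le(\tau/R)^2$, \eqref{e.WR} gives $|W\eta|\le C\tau^2$. By \eqref{e.flip}, $|(We|\eta)|\le C\tau^2+C\tau H[e]^{1/2}$. Altogether,
\begin{equation}\label{e.pot}
I_0\ge(1-\delta)H[e]+\eps(We|\kappa)-C\delta r^2.
\end{equation}
If $\omega=0$, then $H[e]=|Re|^2\ge(1-\ell^2)r^2$. For $\eps=0$ this gives
\begin{equation}\label{e.pot2}
I_0\ge\vartheta r^2-C(\delta+\ell)r^2
\end{equation}
with $\vartheta=1$.

In general, $\Theta_r\ge\frac12(1-P)$ and Lemma \ref{l.K} yield
\[
(e|WKe)\ge\big(\tfrac14-\tfrac12\ell^2\big)r^2,\qquad H[Ke]\le|Ke|\,|WKe|\le Cr^2.
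\]
Applying \eqref{e.flip} with $\eta=Ke$, and then Young's inequality, we get
\[
(We|\kappa)=(Ke|e)H[e]-(We|Ke)\ge\big(\tfrac18-\ell\big)r^2-CH[e].
\]
The sector condition implies $\cos\omega\,|(W\xi|\eta)|\le2H[\xi]^{1/2}H[\eta]^{1/2}$. Taking $\xi=Ke$ and $\eta=e$, we see that $H[e]\ge c\,r^2\cos^2\omega$ where $\ell\le\frac12$. Thus $H[e]\ge c(1-2\ell)r^2\cos^2\omega$ everywhere on $\{v>0\}$. For small $\eps_0$, \eqref{e.pot} now gives
\[
I_0\ge\tfrac12H[e]+\eps\big(\tfrac18-\ell\big)r^2-C\delta r^2,
\]
and hence \eqref{e.pot2} with $\vartheta=c_1(\eps+\cos^2\omega)$. The lemma follows from \eqref{e.test}, \eqref{e.grad} and \eqref{e.pot2}. All terms are integrable because $g$ is admissible.
\end{proof}

\begin{thm}\label{t.main}
There is an absolute constant $c_0>0$ with the following property. Assume Hypotheses \ref{hyp}, let $1<p<\infty$, and suppose that one of the following holds:
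\begin{enumerate}[\rm(i)]
\item $\omega=0$ and $\gamma^2(p-1)<4$;
\item $\gamma^2(p-1)<c_0\big(\cos^2\omega+\sqrt{p-1}/p\big)$.
\end{enumerate}
Then $L_p$, with domain $\dom(A_p)\cap\dom(V_p)$, generates a strongly continuous contraction semigroup on $L^p(\R^d;\C^m)$. Moreover,
\begin{equation}\label{e.max}
\|A_pu\|_p+\|V_pu\|_p\le M\|L_pu\|_p,\qquad u\in\dom(L_p),
\end{equation}
where $M$ depends only on $p$, $m$, $\gamma$ and $\omega$.
\end{thm}

\begin{proof}
\emph{Step 1: the estimate on balls.} Let $q=p-1$. For $\theta>0$, the function $g=r^{2q}v^p/(\theta+v)$ is admissible, and
\[
b=\tilde qa+2q\frac{Dr}r,\qquad\tilde q=p-\frac v{\theta+v}\in[q,p].
\]
By Lemma \ref{l.der}, $|b|\le Cp(|a|+\gamma r)$. Let $J_0$ be the expression $J$ of Lemma \ref{l.key} without its last term.

In case (i) we take $\eps=0$. Since $2|Dr|\le\gamma r^2$,
\[
J_0\ge q|a|^2-q\gamma r|a|+r^2.
\]
This quadratic form in $(|a|,r)$ is positive definite because $q\gamma^2<4$.

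In case (ii) we take $\eps=\eps_1\sqrt q/p$, with a small absolute constant $\eps_1$. Then
\begin{align*}
J_0&\ge q|a|^2-Cq\gamma r|a|-C\eps_1^2q(|a|^2+\gamma^2r^2)+\vartheta r^2\\
&\ge\frac q2|a|^2+\Big(c_1\eps_1\Big(\cos^2\omega+\frac{\sqrt q}p\Big)-Cq\gamma^2\Big)r^2.
\end{align*}
This is positive definite if $c_0$ is small enough.

In both cases $J_0\ge4\nu(|a|^2+r^2)$ for some $\nu=\nu(p,\gamma,\omega)>0$. By Young's inequality, $J\ge(2\nu-M\delta^2-M\ell^2)r^2$, with $M$ independent of $\delta$ and $\theta$. Fix $\delta\le\eps_0/\sqrt m$ with $M\delta^2\le\nu$. Lemma \ref{l.key}, $\ell\le1$ and \eqref{e.N} give
\[
\nu\int gr^2v\,dx\le\int g\big(2|f|+M\delta^{-2}N_{k-1}\big)dx.
\]
As $\theta\downarrow0$, $g$ increases to $(r^2v)^{p-1}$. H\"older's inequality yields \eqref{e.step}, and so \eqref{e.apriori}.

\emph{Step 2: passage to $\R^d$.} Let $\lambda>0$, and let $f$ be bounded with compact support. Let $u_n\in H^1_0(B_n;\C^m)$ be the weak solution of $\lambda u_n-\cL u_n=f$ on the ball $B_n=\{|x|<n\}$, extended by zero. The Dirichlet diffusion semigroup on $B_n$ and $e^{tV}$ are contractive on $L^s(B_n;\C^m)$ for $1\le s\le\infty$. By the Trotter product formula, $\lambda\|u_n\|_s\le\|f\|_s$. Thus $u_n$ is bounded, and \eqref{e.apriori}, applied to $-\cL u_n=f-\lambda u_n$, gives $\|Wu_n\|_p\le2M\|f\|_p$.

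Testing with $u_n$ shows that $(u_n)$ is bounded in $\mathcal V$. Let $u$ be a weak limit point. Then
\begin{equation}\label{e.limit}
\lambda\|u\|_p\le\|f\|_p,\qquad\|Wu\|_p\le2M\|f\|_p,
\end{equation}
and for all $\varphi\in\bigcup_nH^1_0(B_n;\C^m)$,
\begin{equation}\label{e.weak}
\int\big(\langle Du,D\varphi\rangle+\lambda\langle u,\varphi\rangle\big)dx=\int\langle f+Vu,\varphi\rangle\,dx.
\end{equation}
Let $h$ be bounded with compact support and $\varphi=(\lambda-A_2)^{-1}h$. Let $\varphi_n$ be the orthogonal projection of $\varphi$ onto $H^1_0(B_n;\C^m)$, for the inner product on the left of \eqref{e.weak}. Then $\varphi_n\to\varphi$ in $\mathcal V$. Also, $\varphi_n$ solves the Dirichlet problem on $B_n$ with potential zero and datum $h$, so $\lambda\|\varphi_n\|_{p'}\le\|h\|_{p'}$, where $p'$ is the conjugate exponent. Hence $\varphi_n\to\varphi$ weakly$^*$ in $L^{p'}$, and \eqref{e.weak} holds for $\varphi$. By symmetry and consistency of the resolvents, this means
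\[
\int\langle u,h\rangle\,dx=\int\big\langle(\lambda-A_p)^{-1}(f+Vu),h\big\rangle\,dx.
\]
So $u\in\dom(L_p)$ and $(\lambda-L_p)u=f$.

Since $L_p$ is dissipative, $u$ is unique and depends linearly on $f$. As $A_p$ and $V_p$ are closed, \eqref{e.limit} and density show that $\lambda-L_p$ is surjective, and that \eqref{e.limit} holds for all $f\in L^p$. Taking $f=(\lambda-L_p)u$ for a fixed $u\in\dom(L_p)$ and letting $\lambda\downarrow0$, we obtain \eqref{e.max}. Because $L^p$ is reflexive, $L_p$ is densely defined and generates a contraction semigroup \cite[Corollary II.3.20]{EN}.
\end{proof}

\begin{cor}\label{c.sub}
Assume Hypotheses \ref{hyp}, and let $\gamma_\alpha<\infty$ for some $\alpha\in[0,\frac32)$. Then $L_p$ generates a strongly continuous contraction semigroup for every $p\in(1,\infty)$.
\end{cor}

\begin{proof}
By \eqref{e.vN}, $\|W^\alpha(\lambda+W)^{-3/2}\|\le\lambda^{\alpha-3/2}$ for $\lambda>0$. So the constant $\gamma$ of $\lambda+W$ is at most $\lambda^{\alpha-3/2}\gamma_\alpha$. For large $\lambda$, Theorem \ref{t.main}(ii) applies to $\lambda+W$, and Remark \ref{r.closed} removes the shift.
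\end{proof}

\begin{rem}
Corollary \ref{c.sub} fails for every $\alpha\ge\frac32$ and every $p\in(1,\infty)$, even for $Q=I$, by Example \ref{ex.crit}(c). By Example \ref{ex.crit}(a), equality cannot be allowed in (i). By Example \ref{ex.crit}(b), the dependence on $p$ in (ii) is optimal for $\omega=\frac\pi2$.

In case (i), the size of $\gamma$ was used only through $2|Dr|\le\gamma r^2$. So for Hermitian $W$ it is enough that $\gamma$ be finite and that each eigenvalue $\lambda_k$ of $W$ satisfy $|D\lambda_k|\le\gamma'\lambda_k^{3/2}$ with $(\gamma')^2(p-1)<4$.
\end{rem}

The bound on $\gamma$ in Theorem \ref{t.main} tends to infinity as $p\downarrow1$. At $p=1$, however, the term $q|a|^2$ is lost. For uniformly elliptic $Q$, a Sobolev inequality makes up for it.

\begin{thm}\label{t.L1}
Assume Hypotheses \ref{hyp}, let $Q$ be uniformly elliptic, and let $\gamma_\alpha<\infty$ for some $\alpha\in[0,\frac32]$. Then $L_1$, with domain $\dom(A_1)\cap\dom(V_1)$, generates a strongly continuous contraction semigroup on $L^1(\R^d;\C^m)$. If $\alpha=\frac32$, then \eqref{e.max} holds for $p=1$, with $M$ depending only on $d$, $m$, $\gamma$ and the ellipticity constants.
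\end{thm}

\begin{proof}
If $\alpha<\frac32$, we replace $W$ by $1+W$ as in Corollary \ref{c.sub}. So we may assume that $\gamma<\infty$. We prove \eqref{e.step} for $p=1$. The constants implicit in $\lesssim$ depend only on $d$, $m$, $\gamma$ and the ellipticity constants, and not on $\delta$ or $\eps$. Extend $v$ by zero, assume $v\not\equiv0$, and put
\[
\cN=\int r^2v\,dx,\qquad\cM=\cN+\|f\|_1,\qquad\cE=\int\ell r^2v\,dx.
\]

\emph{Step 1: a local average of $v$.} By Lemma \ref{l.der}, $|\nabla(1/r)|\lesssim1$. Let $\rho(x,y)=1+(r(x)+r(y))|x-y|$. Then $r(x)/r(y)+r(y)/r(x)\lesssim\rho$, and therefore $|\nabla_x\rho|\lesssim r(x)\rho$. Define
\[
\bar v(x)=\int\rho(x,y)^{-d-3}r(y)^dv(y)\,dy>0.
\]
Since $\int r(x)^2\rho^{-d-3}dx\lesssim r(y)^2\int(1+r(y)|x-y|)^{-d-1}dx\lesssim r(y)^{2-d}$, we have
\begin{equation}\label{e.vbar}
|\nabla\bar v|\lesssim r\bar v,\qquad\int_{\R^d} r^2\bar v\,dx\lesssim\cN.
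\end{equation}
As $1/r$ is Lipschitz continuous, the usual Vitali argument covers $\R^d$ by balls $B_i$ with bounded overlap, with centres $x_i$ and radii a small fixed multiple of $1/r(x_i)$. On $B_i$, the functions $r$ and $\bar v$ are comparable to their values at $x_i$. By the definition of $\bar v$, the means of $t=v/\bar v$ over the balls $B_i$ are $\lesssim1$.

\emph{Step 2: a gradient estimate.} Let $\sigma=1/(3d)$ and $h=t^\sigma/(1+t^\sigma)^2$, so that $\frac14\min(t,1/t)^\sigma\le h\le\frac14$. Put
\[
\cF=\int hv|a|^2dx,\qquad\cG=\int_{\{v>0\}}h^{-2}r^2v\,dx.
\]
For $\theta>0$ let $\phi=v/(\theta+v)$. The function $g=\phi\,t^\sigma/(1+t^\sigma)\le1$ is admissible. By \eqref{e.vbar}, it satisfies $|b|\lesssim|a|+r$ and $g\,a\cdot b\ge\sigma\phi h|a|^2-Mr|a|$. Apply Lemma \ref{l.key} with $\eps=0$ and let $\theta\downarrow0$. This gives
\begin{equation}\label{e.F}
\cF\lesssim\cM+\int rv|a|\,dx<\infty.
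\end{equation}
The function $y=\max(t,1)^{(1-\sigma)/2}$ satisfies
\[
y^2\le1+t,\qquad|\nabla y|^2\lesssim ht(|a|^2+r^2),\qquad th^{-2}\le16\,y^{2+4/d}.
\]
The last inequality holds because $2\sigma\le1$ and $(1-\sigma)(1+2/d)\ge1+2\sigma$. The Gagliardo--Nirenberg inequality on $B_i$ gives
\[
\int_{B_i}y^{2+4/d}dx\lesssim\Big(\frac1{|B_i|}\int_{B_i}y^2dx\Big)^{2/d}\int_{B_i}\big(r^{-2}|\nabla y|^2+y^2\big)dx,
\]
and the first factor is $\lesssim1$. Multiply by $r(x_i)^2\bar v(x_i)$, sum over $i$ and use \eqref{e.vbar}. The result is $\cG\lesssim\cF+\cN$. By H\"older's inequality and $\ell\le1$,
\begin{equation}\label{e.holder}
\int rv|a|\,dx\le\cF^{1/2}\cG^{1/4}\cN^{1/4},\qquad\int\ell rv|a|\,dx\le\cF^{1/2}\cG^{1/4}\cE^{1/4}.
\end{equation}
Inserting the first bound into \eqref{e.F} and using Young's inequality, we conclude that
\begin{equation}\label{e.FG}
\cF+\cG\lesssim\cM.
\end{equation}

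\emph{Step 3: proof of \eqref{e.step}.} Apply Lemma \ref{l.key} to $g=\phi h$ with $\eps\in(0,\eps_0]$, and to $g=\phi(1-h)$ with $0$ in place of $\eps$. Both functions are admissible, with $|b|\lesssim|a|+r$. When we add the two inequalities, the terms $gv\,a\cdot b$ sum to $Dv\cdot D\phi\ge0$ and can be dropped. Letting $\theta\downarrow0$ and using \eqref{e.holder}, \eqref{e.FG} and $\cE\le\cM$, we get
\[
\eps\int hr^2v\,dx\lesssim\|f\|_1+(\eps^2+\delta)\cM+\cM^{3/4}\cE^{1/4}.
\]
We may assume that $\cN\ge\|f\|_1$, so $\cM\le2\cN$. H\"older's inequality gives $\cN^3\le(\int hr^2v\,dx)^2\cG$, and hence $\cN\lesssim\int hr^2v\,dx$ by \eqref{e.FG}. Now take $\delta=\eps^2$, with $\eps$ small enough to absorb the middle term. We obtain $\cN\lesssim\|f\|_1+\cE$. By \eqref{e.N}, this is \eqref{e.step}.

\emph{Step 4: generation.} Step 2 of the proof of Theorem \ref{t.main} applies to $p=1$, except for its last sentence. By the Lumer--Phillips theorem, it remains to show that $\dom(L_1)$ is dense. Condition (ii) of Theorem \ref{t.main} holds for some $p>1$ close to $1$. Let $f$ be bounded with compact support $\Sigma$. The construction in that step does not depend on the exponent, so $f_\lambda=\lambda(\lambda-L_1)^{-1}f$ equals $\lambda(\lambda-L_p)^{-1}f$. Therefore $f_\lambda\to f$ in $L^p$, and so in $L^1(\Sigma)$, as $\lambda\to\infty$. Since $\|f_\lambda\|_1\le\|f\|_1$, the integral of $|f_\lambda|$ outside $\Sigma$ tends to $0$. Thus $f_\lambda\to f$ in $L^1$.
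\end{proof}

\section{Further properties of the semigroup}\label{s.further}

The arguments of \cite{KLMR} for consistency, positivity and compactness extend to the present setting.

\begin{prop}
Under the assumptions of Theorem \ref{t.main}, Corollary \ref{c.sub} or Theorem \ref{t.L1}, the following hold.
\begin{enumerate}[\rm(a)]
\item The semigroups $e^{tL_p}$ are consistent for the exponents covered, and $|e^{tL_p}f|\le e^{tA_p}|f|$. They are positive if $V$ is real with nonnegative off-diagonal entries.
\item If $p>1$ and $\|V(x)^{-1}\|\to0$ as $|x|\to\infty$, then $L_p$ has compact resolvent.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By the Trotter product formula \cite[Corollary III.5.8]{EN}, $e^{tL_p}$ is the strong limit of $(e^{tA_p/n}e^{tV_p/n})^n$. The claims follow from the corresponding properties of the factors.

(b) For every ball $B$, the operator $\mathbf 1_B(1-A_2)^{-1}$ is compact on $L^2$ by Rellich's theorem, and bounded on $L^1$ and $L^\infty$. By interpolation it is compact on $L^p$. By \eqref{e.sep}, the unit ball of $\dom(L_p)$ is bounded in $\dom(A_p)$, and so it is relatively compact in $L^p(B;\C^m)$. It is also uniformly small outside large balls, because $|u|\le\|V^{-1}\|\,|Vu|$.
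\end{proof}

\end{document}
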